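\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\oO}{\mathcal{O}}

\title{Binary curves and Mukai's conjecture for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that Mukai's conjecture on the projective normality of adjoint line bundles has no logarithmic version, whatever constant one allows. For every $m\ge 4$ we construct a smooth surface with an ample and base point free divisor $A$ and a very ample divisor $L\sim_\QQ K_X+\Delta+mA$ that is not normally generated. The boundary $\Delta$ has simple normal crossings and arbitrarily small coefficients, whereas for $\Delta=0$ the divisor $K_X+mA$ is normally generated by a theorem of Bangere--Lacini.
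\end{abstract}
\maketitle

\section{Introduction}
In \cite{green} Mark Green extended to higher syzygies the theorem of Castelnuovo that a line bundle of degree at least $2g+1$ on a curve of genus $g$ is normally generated. Mukai read these results as statements about adjoint divisors. His conjecture predicts in particular that $K_X+mA$ is normally generated whenever $A$ is ample and $m\ge \dim X+2$, see \cite[Section 4]{EL}. Ein--Lazarsfeld \cite{EL} proved this for very ample $A$, and Bangere--Lacini \cite{BL} for ample and base point free $A$. Very recently Caucci--Park \cite{CP} found that for arbitrary ample $A$ the predicted constant is too small.

One is thus led to ask for which adjoint divisors there is any bound of this kind. This paper decides the question for pairs. It is organised in three steps:
\begin{itemize}
    \item Section \ref{sec:count} contains a degree count, which shows that an arbitrarily small boundary can push an adjoint divisor below Castelnuovo's bound on a reducible curve.
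    \item Section \ref{sec:binary} turns this deficit into a failure of normal generation, and Section \ref{sec:small} realises it on projective surfaces.
    \item Section \ref{sec:examples} gives explicit examples on rational surfaces and on normal crossing surfaces.
\end{itemize}
We work over $\CC$ and use the following terminology.
\begin{itemize}
    \item A \emph{log smooth klt pair} $(X,\Delta)$ consists of a smooth projective variety and a $\QQ$-divisor with simple normal crossing support and coefficients in $[0,1)$.
    \item A Cartier divisor $L$ on a projective scheme $X$ is \emph{$j$-normal} if the multiplication map
    \begin{equation*}
        H^0(X,L)^{\otimes j}\to H^0(X,jL)
    \end{equation*}
    is surjective. It is \emph{normally generated} if it is $j$-normal for all $j\ge 1$.
\end{itemize}
If $A$ is ample and base point free, the usual bounds for freeness and very ampleness of $K_X+mA$ hold unchanged in the presence of a boundary, see Lemma \ref{lem:veryample} for very ampleness on surfaces. The corresponding question for normal generation, in its weakest form, reads as follows.

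\begin{problem}[Mukai's conjecture for pairs, with any constant]
\label{prob:main}
    Is there a number $m(n)$ with the following property? If $(X,\Delta)$ is a log smooth klt pair of dimension $n$ and $A$ is ample and base point free, then every Cartier divisor $L\sim_\QQ K_X+\Delta+mA$ with $m\ge m(n)$ is normally generated.
\end{problem}

By Castelnuovo's theorem one can take $m(1)=3$. In all other dimensions the answer is negative, even if the boundary is required to be small:

\begin{theorem}[See Theorem \ref{thm:small} for a finer statement]
\label{thm:main}
    Let $n\ge 2$ and $m\ge n+2$ be integers and let $\varepsilon>0$. Then there are
    \begin{itemize}
        \item a log smooth klt pair $(X,\Delta)$ of dimension $n$ with all coefficients of $\Delta$ smaller than $\varepsilon$,
        \item an ample and base point free divisor $A$ on $X$, and
        \item a very ample divisor $L\sim_\QQ K_X+\Delta+mA$
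    \end{itemize}
    such that $L$ is not $2$-normal.
\end{theorem}

The closest earlier result is that of Caucci--Park \cite{CP}. Their examples have no boundary, but they have $m=5$ on a surface and $m=n+2$ in dimension $n\ge 3$, and their divisors $A$ have base points. In Theorem \ref{thm:main} the number $m$ is unbounded already on surfaces, and $A$ is base point free. In particular, the theorem of Bangere--Lacini does not extend to klt pairs, however much one enlarges its constant.

With a reduced boundary the examples become explicit, and the failure persists in any prescribed range of degrees.

\begin{theorem}
\label{thm:rational}
    Let $m\ge 4$ and $k\ge 2$ be integers. Then there are a smooth projective rational surface $X$, a smooth rational curve $C\subset X$ and an ample and base point free divisor $A$ such that
    \begin{equation*}
        L=K_X+C+mA
    \end{equation*}
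    is very ample, but is not $j$-normal for any $2\le j\le k$.
\end{theorem}

So the Castelnuovo--Mumford regularity of these embeddings is not bounded in terms of $m$ either. The same happens without a boundary on surfaces with normal crossings, see Corollary \ref{cor:snc}. We do not settle whether a uniform bound exists for smooth surfaces with $\Delta=0$ and arbitrary ample $A$. Remark \ref{rem:zero} explains why our construction stops short of that case.

\section{Known Bounds and a Degree Count}
\label{sec:count}
\subsection*{Bounds without a boundary}
Let $X$ be a smooth projective variety of dimension $n$ and let $A$ be ample. For comparison we list what the papers above give for normal generation. None of this is used in the proofs.
\begin{itemize}
    \item If $A$ is very ample and $B$ is nef, then $K_X+(n+1)A+B$ is normally generated, see Ein--Lazarsfeld \cite{EL}.
    \item If $A$ is base point free, then $K_X+mA$ is normally generated for $m\ge n+1$, see Bangere--Lacini \cite{BL}.
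    \item There is a product of a curve of genus two and an elliptic curve with an ample $A$ such that $K_X+5A$ is not normally generated, see Caucci--Park \cite[Theorem 1.1]{CP}.
\end{itemize}

\subsection*{Vanishing and very ampleness}
We need two standard facts about a smooth projective surface $X$, a smooth curve $C\subset X$ and a rational number $0\le a\le 1$.

\begin{lemma}
\label{lem:vanishing}
    If $M$ is a Cartier divisor such that $M-(K_X+aC)$ is ample, then $H^i(X,M)=0$ for all $i>0$.
\end{lemma}
\begin{proof}
    As ampleness is an open condition, we may assume $a<1$. The claim is then the Kawamata--Viehweg vanishing theorem \cite[Theorem 9.1.18]{laz}.
\end{proof}

\begin{lemma}
\label{lem:veryample}
    Let $A$ be ample and base point free. If $L$ is a Cartier divisor such that $L-(K_X+aC+3A)$ is ample, then $L$ is very ample.
\end{lemma}
\begin{proof}
    By \cite[Example 1.8.22]{laz}, if a Cartier divisor $M$ satisfies $H^i(X,M-iA)=0$ for all $i>0$, then $M+A$ is very ample. Lemma \ref{lem:vanishing} gives these vanishings for $M=L-A$.
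\end{proof}

\subsection*{A degree count for two rational curves}
Let $W_1,W_2$ be smooth rational curves on a smooth surface $X$ which meet transversally in $N$ points. Their union $W$ has arithmetic genus $N-1$, so Castelnuovo's bound for $W$ is $2N-1$. Suppose that
\begin{equation*}
    W_1^2=-\rho N \quad\textup{and}\quad W_2^2=-\frac{N}{\rho}
\end{equation*}
for some $\rho>0$, as is the case if $W$ supports a fibre of a fibration. Setting
\begin{equation}
\label{eq:mu}
    \mu=\frac{1}{\rho}-(1-a),
\end{equation}
the adjunction formula gives
\begin{align*}
    (K_X+aW_1).W_1&=(1-\rho\mu)N-2,\\
    (K_X+aW_1).W_2&=(1+\mu)N-2.
\end{align*}
Some values of the leading coefficients are shown in Table \ref{tab:degrees}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
    $a$ & $\rho$ & $1-\rho\mu$ & $1+\mu$ & Sum\\\hline
    $0$ & any & $\rho$ & $1/\rho$ & $\ge 2$\\
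    $1/10$ & $20/19$ & $18/19$ & $21/20$ & $2-1/380$\\
    $1/2$ & $3/2$ & $3/4$ & $7/6$ & $2-1/12$\\
    $1$ & $2$ & $0$ & $3/2$ & $2-1/2$
\end{tabular}
\medskip
\caption{The coefficients of $N$ in the degrees of $K_X+aW_1$.}
\label{tab:degrees}
\end{table}

\begin{observation}
\label{obs:deficit}
    We have $(K_X+aW_1).W=2N-4-(\rho-1)\mu N$. For every $a>0$ there is a $\rho>1$ with $\mu>0$, and then this degree falls short of Castelnuovo's bound by an amount which grows linearly in $N$.
\end{observation}

If $A.W=2$, adding $mA$ raises the degree by only $2m$, which does not close the gap for $N\gg 0$.

\begin{remark}
\label{rem:zero}
    The boundary is essential here. If $W^2\le 0$, the divisor $A$ is ample and $L-(K_X+mA)$ is nef, then $L.W\ge 2N-4+2m$. This exceeds Castelnuovo's bound as soon as $m\ge 2$.
\end{remark}

\section{Multiplication maps on binary curves}
\label{sec:binary}
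Low degree alone does not prevent normal generation, but on hyperelliptic curves it does. Lange--Martens \cite{LM} showed that on a smooth hyperelliptic curve of genus $g\ge 2$ no very ample line bundle of degree at most $2g$ is normally generated. In this section we prove a statement of the same kind for certain reducible curves.

\begin{definition}
    A \emph{hyperelliptic binary curve} is a nodal curve $W=W_1\cup W_2$ with two components and $N\ge 1$ nodes, together with a morphism $h\colon W\to\PP^1$ which is an isomorphism on each component.
\end{definition}

\begin{notation}
    Let $R=\CC[x,y]$, and let $p\in R_N$ be a squarefree form vanishing at the images of the nodes. Let $d_2>d_1\ge 0$ be integers and let $\alpha\in R_{d_2-d_1}$ be coprime to $p$. We write $M_\alpha$ for the line bundle of bidegree $(d_1,d_2)$ on $W$ obtained by gluing $\oO_{\PP^1}(d_1)$ on $W_1$ to $\oO_{\PP^1}(d_2)$ on $W_2$, using multiplication by $\alpha$ at the nodes. Thus
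    \begin{equation}
    \label{eq:sections}
        H^0(W,M_\alpha^{\otimes j})=\{(f,g)\in R_{jd_1}\times R_{jd_2}\,|\, g\equiv \alpha^jf \bmod p\}.
    \end{equation}
\end{notation}

\begin{example}
\label{ex:bundles}
    We will meet these line bundles in two ways.
    \begin{enumerate}
        \item Let $w\in W_2\setminus W_1$ and let $\lambda$ be a linear form vanishing at $h(w)$. Then $h^*\oO_{\PP^1}(d_1)\otimes\oO_W((d_2-d_1)w)\cong M_\alpha$ for $\alpha=\lambda^{d_2-d_1}$.
        \item If $d_2-d_1\ge N$, then every line bundle of bidegree $(d_1,d_2)$ is of the form $M_\alpha$. Indeed, the gluing at the $N$ nodes can be interpolated by a form of degree $d_2-d_1$.
    \end{enumerate}
\end{example}

\begin{lemma}
\label{lem:curve}
    Let $k\ge 2$ and suppose that
    \begin{equation}
    \label{eq:condition}
        d_2\ge N\quad\textup{and}\quad d_1+d_2+(k-2)\min(d_1,d_2-N)\le 2N-2.
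    \end{equation}
    Then $M_\alpha$ is not $j$-normal for any $2\le j\le k$.
\end{lemma}
\begin{proof}
    Fix such a $j$, and note that \eqref{eq:condition} also holds with $j$ in place of $k$. Let $I=(\alpha,p)\subset R$. By \eqref{eq:sections} the second component of any section of $M_\alpha$ lies in $I$. Hence the second component of any section in the image of the $j$-fold multiplication map lies in $I^j$.

    Put $s=jd_2-N\ge 0$. For every $q\in R_s$ the pair $(0,pq)$ is a section of $M_\alpha^{\otimes j}$. Suppose that it lies in the image. As $I^j=(\alpha^j)+pI^{j-1}$, we can write $pq=c\alpha^j+pq'$ with $c\in R$ and $q'\in I^{j-1}$. Since $p$ is coprime to $\alpha$, it divides $c$, and so $q\in I^{j-1}$. It is therefore enough to show that $R/I^{j-1}$ is non-zero in degree $s$.

    The quotient of $R$ by two coprime forms of degrees $u,v\ge 1$ has Hilbert series
    \begin{equation*}
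        (1+t+\ldots+t^{u-1})(1+t+\ldots+t^{v-1}),
    \end{equation*}
    so it is non-zero in all degrees from $0$ to $u+v-2$. The ideal $I^{j-1}$ is contained in both $(\alpha^{j-1},p)$ and $(\alpha,p^{j-1})$. Thus we are done if
    \begin{equation*}
        s\le (j-1)(d_2-d_1)+N-2\quad\textup{or}\quad s\le d_2-d_1+(j-1)N-2.
    \end{equation*}
    The first inequality is equivalent to $d_1+d_2+(j-2)d_1\le 2N-2$, and the second one to $d_1+d_2+(j-2)(d_2-N)\le 2N-2$. One of them holds by \eqref{eq:condition}.
\end{proof}

To pass from the curve to a surface containing it, we have to lift the missing sections.

\begin{proposition}
\label{prop:criterion}
    Let $X$ be a smooth projective surface, $W=W_1\cup W_2\subset X$ a hyperelliptic binary curve, $k\ge 2$ an integer and $0\le a\le 1$ a rational number. Let $L$ be a Cartier divisor such that
    \begin{itemize}
        \item $L-(K_X+aW_1)$ is ample,
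        \item $L$ and $L-W$ are nef, and
        \item $\oO_W(L)\cong M_\alpha$ for some $\alpha$, with a bidegree satisfying \eqref{eq:condition}.
    \end{itemize}
    Then $L$ is not $j$-normal for any $2\le j\le k$.
\end{proposition}
\begin{proof}
    For $j\ge 2$ the divisor
    \begin{equation*}
        jL-W-(K_X+aW_1)=\bigl(L-(K_X+aW_1)\bigr)+(L-W)+(j-2)L
    \end{equation*}
    is ample. Lemma \ref{lem:vanishing} gives $H^1(X,jL-W)=0$, so $H^0(X,jL)\to H^0(W,M_\alpha^{\otimes j})$ is surjective. Restriction commutes with multiplication. Hence, if $L$ were $j$-normal, then so would be $M_\alpha$. For $j\le k$ this contradicts Lemma \ref{lem:curve}.
\end{proof}

\section{Surfaces with a small boundary}
\label{sec:small}
Curves with the self-intersections of Observation \ref{obs:deficit} are easily produced by blowing up points on two sections of a ruled surface. The difficulty is to have an ample and base point free divisor of degree one on both of them. We achieve this by keeping an \'etale neighbourhood of the curves and changing the rest of the surface.

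\subsection*{A projective model}
We use the following contraction theorem.

\begin{theorem}[Artin {\cite[Corollary 6.12]{artin}}]
\label{thm:artin}
    Let $S$ be a smooth projective surface and $W\subset S$ a connected curve whose components have negative definite intersection matrix. Then there is a proper morphism $S\to\overline S$ onto a normal algebraic space of finite type over $\CC$ which maps $W$ to a point $\overline s$ and restricts to an isomorphism $S\setminus W\to\overline S\setminus\{\overline s\}$.
\end{theorem}

\begin{lemma}
\label{lem:model}
    Let $S$ and $W$ be as in Theorem \ref{thm:artin}, with $W$ reduced. Let $h\colon S\to\PP^1$ be a morphism which is non-constant on every component of $W$, and let $L_0$ be a divisor on $S$. Then $W$ can be embedded, with the same intersection matrix, into a smooth projective surface $X$ which carries divisors $A$, $H$ and $L_1$ such that
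    \begin{enumerate}
        \item $A$ is ample and base point free, and $\oO_W(A)\cong h^*\oO_{\PP^1}(1)|_W$,
        \item $\oO_W(H)\cong\oO_W$ and $\oO_W(L_1)\cong\oO_W(L_0)$,
        \item if a $\QQ$-divisor $D$ on $X$ has positive degree on every component of $W$, then $D+\ell H$ is ample for all $\ell\gg 0$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Choose an \'etale morphism $U\to\overline S$ from a connected affine scheme with exactly one point $u$ over $\overline s$. Then $U$ is a normal surface which is smooth outside $u$. The fibre product $V=S\times_{\overline S}U$ is a scheme, \'etale over $S$ and proper over $U$. The preimage of $W$ in $V$ maps isomorphically onto $W$, and we denote it by $W$ again. As $V\to S$ is \'etale, $V$ is smooth and the intersection matrix of $W$ is unchanged. Moreover $V\setminus W\cong U\setminus\{u\}$, so $h$ induces a morphism $U\setminus\{u\}\to\PP^1$.

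    Take a normal projective compactification of $U$. Apart from $u$, its singular points and the points of indeterminacy of $h$ lie outside $U$. Resolving them yields a projective surface $Y\supset U$ such that $Y\setminus\{u\}$ is smooth and $h$ is a morphism on $Y\setminus\{u\}$. Let $X$ be obtained by gluing $V$ and $Y\setminus\{u\}$ along $U\setminus\{u\}$. It comes with a morphism $h\colon X\to\PP^1$ and a proper morphism $\pi\colon X\to Y$, which contracts $W$ and is an isomorphism elsewhere. In particular $X$ is a smooth complete surface, hence projective.

    Let $H$ be the pullback of a very ample divisor on $Y$, and let $A$ be the sum of $H$ and a fibre of $h$. Clearly $\oO_W(H)$ is trivial. The morphism
    \begin{equation*}
        (h,\pi)\colon X\to\PP^1\times Y
    \end{equation*}
    contracts no curve, so it is finite. As $A$ is the pullback of a very ample divisor under this morphism, we get (1). Since $X$ is smooth, the pullback of $L_0$ to $V$ extends to a divisor $L_1$ on $X$, which gives (2). Finally, a divisor $D$ as in (3) is ample on every fibre of $\pi$. It is therefore $\pi$-ample and $D+\ell H$ is ample for $\ell\gg0$, see \cite[Theorem 1.7.8 and Proposition 1.7.10]{laz}.
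\end{proof}

\subsection*{The construction}
Note that for $k=2$ the next theorem allows every rational coefficient $0<a<1$.

\begin{theorem}
\label{thm:small}
    Let $m\ge 4$ and $k\ge 2$ be integers and let $a$ be a rational number with
    \begin{equation*}
        1-\frac{1}{k-1}<a<1.
    \end{equation*}
    Then there are a smooth projective surface $X$, a smooth rational curve $C\subset X$, an ample and base point free divisor $A$ and a very ample divisor $L$ such that $L-(K_X+aC+mA)$ is ample and $L$ is not $j$-normal for any $2\le j\le k$.
\end{theorem}
\begin{proof}
    We first fix the numbers. By the assumption on $a$ there is a rational number $\rho$ with
    \begin{equation*}
        k-1<\rho<\frac{1}{1-a}.
    \end{equation*}
    Define $\mu$ by \eqref{eq:mu}. Then $\mu>0$ and $1-\rho\mu=(1-a)\rho>0$. Choose a positive integer $N$ such that $\rho N$, $N/\rho$, $\mu N$ and $\rho\mu N$ are integers and
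    \begin{equation*}
        (\rho-k+1)\mu N\ge k(m-1)+2.
    \end{equation*}
    Put
    \begin{equation*}
        d_1=(1-\rho\mu)N+m-1\quad\textup{and}\quad d_2=(1+\mu)N+m-1.
    \end{equation*}
    Then $d_2>d_1>0$ and $d_2>N$, and
    \begin{align*}
        d_1+d_2+(k-2)(d_2-N)&=2N-(\rho-k+1)\mu N+k(m-1)\\
        &\le 2N-2.
    \end{align*}
    Hence \eqref{eq:condition} holds.

    Next we construct the surface. In $\PP^1\times\PP^1$ consider the graph of $z\mapsto z^N-1$ and the curve $\PP^1\times\{0\}$. These are sections of the first projection with self-intersections $2N$ and $0$, and they meet transversally in $N$ points. Away from these points, blow up $2N+\rho N+1$ distinct points of the first curve and $N/\rho$ distinct points of the second. Denote the resulting surface by $S$, the strict transforms by $W_1$ and $W_2$, and the map induced by the first projection by $h$. Then $W=W_1\cup W_2$ is a hyperelliptic binary curve with
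    \begin{equation*}
        W_1^2=-\rho N-1,\quad W_2^2=-\frac{N}{\rho},\quad W_1.W_2=N.
    \end{equation*}
    The determinant of the intersection matrix is $N/\rho>0$, so the matrix is negative definite. Let $F$ be a fibre of $h$, let $E$ be an exceptional curve meeting $W_2$, and put
    \begin{equation*}
        L_0=d_1F+(d_2-d_1)E.
    \end{equation*}
    By Example \ref{ex:bundles}(1), the line bundle $\oO_W(L_0)$ is of the form $M_\alpha$ with bidegree $(d_1,d_2)$.

    Now let $X$, $A$, $H$ and $L_1$ be given by Lemma \ref{lem:model}, and set $C=W_1$. We have $A.W_i=1$ and $K_X.W_i=-W_i^2-2$, and therefore
    \begin{align*}
        (K_X+aC+mA).W_1&=(1-a)(\rho N+1)+m-2=d_1-a,\\
        (K_X+aC+mA).W_2&=\frac{N}{\rho}+aN+m-2=d_2-1.
    \end{align*}
    So $L_1-(K_X+aC+mA)$ has positive degree on both components of $W$. The same is true for $L_1-W$, because
    \begin{align*}
        (L_1-W).W_1&=d_1+(\rho-1)N+1>0,\\
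        (L_1-W).W_2&=d_2-N+\frac{N}{\rho}>0.
    \end{align*}
    Put $L=L_1+\ell H$ with $\ell\gg 0$. By Lemma \ref{lem:model} the divisors $L-(K_X+aC+mA)$ and $L-W$ are ample, and $\oO_W(L)\cong M_\alpha$. By Lemma \ref{lem:veryample} the divisor $L$ is very ample. Thus all assumptions of Proposition \ref{prop:criterion} are satisfied.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Let first $n=2$. Apply Theorem \ref{thm:small} with $k=2$ and a rational number $0<a<\min(\varepsilon,1)$. Choose an integer $b>\max(1/\varepsilon,1)$ such that $b(L-K_X-aC-mA)$ is a very ample Cartier divisor. A general member $B$ of its linear system is smooth and meets $C$ transversally. Then $\Delta=aC+\frac{1}{b}B$ has the required properties.

    For $n>2$, take the surface example $(X,\Delta,A,L)$ for the given $m$ and $\varepsilon$. On $X'=X\times\PP^{n-2}$ consider
    \begin{equation*}
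        \Delta'=\Delta\times\PP^{n-2},\quad A'=A\boxtimes\oO(1),\quad L'=L\boxtimes\oO(m-n+1).
    \end{equation*}
    Then $A'$ is ample and base point free, and $L'\sim_\QQ K_{X'}+\Delta'+mA'$ is very ample. By the K\"unneth formula the multiplication map of $L'$ is the tensor product of those of the two factors, so $L'$ is not $2$-normal.
\end{proof}

\section{Examples on rational and normal crossing surfaces}
\label{sec:examples}
\subsection*{An example for rational surfaces}
The last row of Table \ref{tab:degrees} can be realised without Artin's theorem. Instead we make $W$ the support of a fibre by blowing up the base points of a pencil. This is the device behind Miranda's examples of small Seshadri constants, see \cite[Example 5.2.1]{laz}.

\begin{proof}[Proof of Theorem \ref{thm:rational}]
    Fix an integer $e\ge k(m-2)+2$. Let $\FF_e$ be the Hirzebruch surface with fibre $F$ and section $\sigma$ satisfying $\sigma^2=-e$. The system $|\sigma+3eF|$ is very ample, so a general member $C_0$ is a smooth section meeting $\sigma$ transversally in $2e$ points. The system $|3\sigma+3eF|$ is base point free and has degree zero on $\sigma$. A general member $D$ is therefore disjoint from $\sigma$, and it meets $C_0$ transversally in $9e$ points.

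    Let $X$ be the blowup of these $9e$ points, with exceptional curves $E_i$, and let $C$ be the strict transform of $C_0$. We keep the letters $\sigma$ and $F$ for the pullbacks to $X$. The class
    \begin{equation*}
        G=3\sigma+3eF-\sum E_i
    \end{equation*}
    contains two disjoint effective divisors, namely $C+2\sigma$ and the strict transform of $D$. Hence $|G|$ is base point free and $G.C=G.\sigma=0$.

    Put $A=F+G$. This divisor is base point free, so it is ample if it has positive degree on every irreducible curve. We only have to check the components of the fibres of the ruling. As $C_0$ is a section, each fibre of $\FF_e$ contains at most one of the blown up points. So each such component is a whole fibre, the strict transform of a fibre through one of the points, or an exceptional curve. The degree of $G$ on it is $3$, $2$ or $1$, respectively. Thus $A$ is ample, and $L=K_X+C+mA$ is very ample by Lemma \ref{lem:veryample}.

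    The ruling makes $W=W_1\cup W_2$, with $W_1=C$ and $W_2=\sigma$, a hyperelliptic binary curve with $N=2e$ nodes. From
    \begin{equation*}
        K_X\sim-2\sigma-(e+2)F+\sum E_i\sim\sigma+(2e-2)F-G
    \end{equation*}
    we see that
    \begin{equation*}
        L-W\sim K_X-\sigma+mA\sim(m-1)A+(2e-1)F
    \end{equation*}
    is nef. By adjunction the bidegree of $L$ on $W$ is
    \begin{equation*}
        d_1=m-2,\quad d_2=3e+m-2.
    \end{equation*}
    As $d_2-d_1=3e\ge N$, Example \ref{ex:bundles}(2) shows that $\oO_W(L)$ is of the form $M_\alpha$. Finally, $d_2\ge N$ and
    \begin{equation*}
        d_1+d_2+(k-2)d_1=3e+k(m-2)\le 4e-2=2N-2,
    \end{equation*}
    so \eqref{eq:condition} holds. Proposition \ref{prop:criterion} with $a=1$ finishes the proof.
\end{proof}

\begin{example}
    For $m=4$ and $k=2$ we can take $e=6$. Then $X$ is a blowup of $\FF_6$ in $54$ points, the curve $W$ has arithmetic genus $11$, and $K_X+C+4A$ has degree $22$ on $W$. This is exactly one less than Castelnuovo's bound.
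\end{example}

\subsection*{An example without a boundary}
Gluing two copies of $X$ along $C$ absorbs the boundary into the dualising sheaf.

\begin{corollary}
\label{cor:snc}
    Let $m\ge 4$ and $k\ge 2$ be integers. Then there is a projective surface $Z$, consisting of two smooth rational surfaces meeting transversally along a smooth curve, with an ample and globally generated line bundle $\mathcal A$ such that $\omega_Z\otimes\mathcal A^{\otimes m}$ is not $j$-normal for any $2\le j\le k$.
\end{corollary}
\begin{proof}
    Let $X$, $C$, $A$ and $L$ be as in Theorem \ref{thm:rational}, and let $s$ be a section of $\oO_X(C)$ defining $C$. Let $\nu\colon Z\to X$ be the double cover given by $z^2=s^2$ in the total space of $\oO_X(C)$. Its components $z=\pm s$ map isomorphically onto $X$ and meet transversally along $C$. The line bundle $\mathcal A=\nu^*\oO_X(A)$ is ample and globally generated. By adjunction $\omega_Z\cong\nu^*\oO_X(K_X+C)$, so that $\omega_Z\otimes\mathcal A^{\otimes m}\cong\nu^*\oO_X(L)$.

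    Restriction to one component gives maps $H^0(Z,\nu^*\oO_X(jL))\to H^0(X,jL)$ which commute with multiplication. They are surjective, as $\nu^*$ is a right inverse. So if $\nu^*\oO_X(L)$ were $j$-normal, then $L$ would be $j$-normal as well.
\end{proof}

\section{Questions}
All of our examples need either a boundary or a singular surface. The main case which they leave open is the following.

\begin{question*}
    Is there a number $m_0$ such that $K_X+mA$ is normally generated for every smooth projective surface $X$, every ample divisor $A$ and every $m\ge m_0$?
\end{question*}

In Theorem \ref{thm:small} with $k=2$, the Cartier divisor $B=L-K_X-mA$ becomes ample after subtracting $aC$, where $a>0$ can be prescribed as small as we like. However, $B$ is not nef, by Remark \ref{rem:zero}. Since Ein--Lazarsfeld allow a nef summand when $A$ is very ample, one can ask about the limiting case.

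\begin{question*}
    Let $A$ be ample and base point free and let $B$ be nef on a smooth projective variety $X$ of dimension $n$. Is $K_X+(n+2)A+B$ normally generated?
\end{question*}

Finally, to make $k$-normality fail for large $k$ we had to let the coefficient of the boundary approach $1$.

\begin{question*}
    Is the bound $1-\frac{1}{k-1}$ in Theorem \ref{thm:small} optimal for $k\ge 3$?
\end{question*}

\end{document}
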